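\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{\Large Balance equations for the infinitely many genes model\\
  with horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Bacteria of one species differ in the genes they carry. In the
  \emph{infinitely many genes model with horizontal gene transfer},
  this variation results from reproduction and from the gain, loss and
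  transfer of genes. Baumdicker and Pfaffelhuber (2014) found the
  expected \emph{gene frequency spectrum} of the model by diffusion
  theory. They also expanded two variances for small transfer rates,
  using an ancestral graph and a computer enumeration of more than
  5000 genealogies. We give elementary proofs of these results, based
  on the fact that in equilibrium every gene count has zero expected
  rate of change. For the spectrum, detailed balance and the binomial
  theorem give an exact formula for every population size, whose limit
  is immediate. The two variances follow from six linear equations,
  which are solved by hand.
\end{abstract}

\section{Introduction}
Two cells from the same bacterial species need not have the same set
of genes. Genes are taken up from outside the population, they are
deleted, and they are passed between unrelated cells by
\emph{horizontal gene transfer} (HGT). A standard summary of the
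resulting diversity is the \emph{gene frequency spectrum}, which
records for each $k$ how many genes occur in exactly $k$ of $n$
sequenced genomes.

The infinitely many genes model of \cite{BHP2010} combines gene gain
and gene loss with neutral reproduction. \cite{BP2014} added HGT
within the population and obtained three theorems in the limit of
large populations. The first and central one gives the expected gene
frequency spectrum. The second derives the means of three further
statistics, and the third expands two variances for small transfer
rates. For the spectrum, they approximate the frequency of a gene by a
diffusion and use its Green function. For the variances, they
construct the Ancestral Gene Transfer Graph, a coupled family of
infinitely many random graphs, and show that it describes the limit of
the finite model.

In this note we prove all three theorems without a diffusion and
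without a genealogy. The starting point is to record \emph{which}
individuals carry a gene. The expected number of genes with a given
set of carriers is a beta integral, as one checks by detailed
balance. Passing to a sample means summing over the unsampled
carriers, and under the integral this sum is the binomial expansion of
$(1+\gamma x/N)^{N-n}$. The large population limit therefore reduces
to $(1+\gamma x/N)^{N}\to e^{\gamma x}$. For the variances we count
pairs of distinct genes. After centering, these counts satisfy one
linear recursion, of which six instances are needed.

Section~\ref{S:model} defines the model and constructs its
equilibrium. The theorems are stated in Section~\ref{S:results}, and
Section~\ref{S:disc} relates our arguments to earlier
ones. Section~\ref{S:balance} derives the balance equations, and
Section~\ref{S:proofs} deduces the theorems. The complete proof of
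Theorem~\ref{T1} consists of Lemma~\ref{l:equi},
Proposition~\ref{p:one} and Section~\ref{S:T1}.

\section{The model}
\label{S:model}
Throughout, $\theta>0$, $\rho>0$ and $\gamma\geq 0$, and
$[N]:=\{1,\dots,N\}$. The following is the model of \cite{BP2014}.

\begin{definition}[Moran model with horizontal gene transfer]
  Individual $i\in[N]$ has a genome $\cG_i$, which is a finite subset
  of $[0,1]$. Its elements are called genes. Four kinds of events
  occur independently.
  \begin{enumerate}
  \item \emph{Resampling:} for each ordered pair $i\neq j$, at rate
    $1/2$, the genome $\cG_j$ is replaced by a copy of $\cG_i$.
  \item \emph{Gene loss:} for each $i$, each gene of $\cG_i$ is removed
    from $\cG_i$ at rate $\rho/2$.
  \item \emph{Gene gain:} for each $i$, at rate $\theta/2$, a uniform
    point of $[0,1]$ is added to $\cG_i$.
  \item \emph{Gene transfer:} for each ordered pair $i\neq j$ and each
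    $u\in\cG_i$, at rate $\gamma/(2N)$, the genome $\cG_j$ is replaced
    by $\cG_j\cup\{u\}$.
  \end{enumerate}
\end{definition}

The \emph{carrier set} of a gene $u$ is $S_u:=\{i:u\in\cG_i\}$. Once
the gene has been gained, $S_u$ is a Markov chain on the subsets of
$[N]$, absorbed in $\emptyset$. Put $a:=1+\gamma/N$. When there are
$s$ carriers,
\begin{equation}
  \label{eq:rates}
  \begin{aligned}
    &\text{each non-carrier joins at rate } sa/2,\\
    &\text{each carrier leaves at rate } (N-s+\rho)/2.
  \end{aligned}
\end{equation}
For $\emptyset\neq S\subseteq[N]$, let $Z_S$ be the number of genes
with carrier set $S$, and let $Z:=\sum_S Z_S$. We write $\Omega$ for
the generator of the model. Thus $\Omega F$ is the sum, over all
possible events, of the rate of the event times the change it causes
in $F$.

\begin{lemma}[Equilibrium]
  \label{l:equi}
  The model has a unique equilibrium. It is exchangeable in the
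  individuals, $Z$ has finite moments of all orders, and
  \begin{equation}
    \label{eq:balance}
    \E[\Omega F]=0 \qquad\text{for every polynomial $F$ in the counts } Z_S.
  \end{equation}
\end{lemma}

\begin{proof}
  Generate resampling and gain events by Poisson processes on the time
  axis $\mathbb R$, and give each gained gene its own Poisson
  processes of losses and transfers. Given the gain events, each
  carrier set follows the finite chain~\eqref{eq:rates}. Since
  $\rho>0$, this chain can reach $\emptyset$ from every state, so it
  survives for time $t$ with probability at most $Ce^{-\varepsilon
    t}$, for some $C,\varepsilon>0$. Let $U_l$ be the Poisson number of
  genes gained during $(-l-1,-l]$, and let $V_l\leq U_l$ count those
  still present at time $0$. For integers $p\geq1$,
  \[
  \E[V_l^p]\leq\E[U_l^{p-1}V_l]\leq Ce^{-\varepsilon l}\,\E[U_0^p].
  \]
  By Minkowski's inequality, $Z=\sum_{l\geq0}V_l$ has all moments. We
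  have thus constructed a stationary, exchangeable version of the
  model. A second version, started at time $0$ in any state and driven
  by the same later events, agrees with it once the finitely many
  genes of the two initial states are lost. This gives uniqueness.

  The total jump rate and the jump sizes of $F$ are bounded by
  polynomials in $Z$. Hence the sum of the jumps of $F$ during $[0,1]$
  is integrable with mean $\E[\Omega F]$, and this mean is zero by
  stationarity.
\end{proof}

\section{Results on Summary Statistics}
\label{S:results}
From now on the population is in equilibrium, and individuals
$1,\dots,n$ form the sample. We study the following statistics, whose
dependence on $N$ is not shown in the notation.
\begin{itemize}
\item The \emph{gene frequency spectrum}:
  $G_k^{(n)}:=|\{u:|S_u\cap[n]|=k\}|$ for $1\leq k\leq n$.
\item The \emph{average number of genes}:
  $A^{(n)}:=\frac1n\sum_{i=1}^n|\cG_i|$.
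\item The \emph{average number of pairwise differences}, for $n\geq2$:
  \[
  D^{(n)}:=\frac1{n(n-1)}\sum_{1\leq i\neq j\leq n}|\cG_i\setminus\cG_j|.
  \]
\item The \emph{total number of genes in the sample}:
  $G^{(n)}:=|\cG_1\cup\dots\cup\cG_n|$.
\end{itemize}
Rising and falling factorials are written
$(x)_{m\uparrow}:=x(x+1)\cdots(x+m-1)$ and
$(x)_{m\downarrow}:=x(x-1)\cdots(x-m+1)$, with value $1$ for $m=0$. The
limits below are Theorems~1--3 of \cite{BP2014}. The exact
formula~\eqref{eq:exact} is an addition to their first theorem.

\begin{theorem}[Gene frequency spectrum]
  \label{T1}
  For $1\leq k\leq n\leq N$,
  \begin{equation}
    \label{eq:exact}
    \E[G_k^{(n)}]=\theta\binom nk\Big(1+\frac\gamma N\Big)^{k-1}
    \int_0^1x^{k-1}(1-x)^{n-k+\rho-1}\Big(1+\frac{\gamma x}N\Big)^{N-n}dx.
  \end{equation}
  Consequently,
  \begin{equation}
    \label{eq:T1}
    \lim_{N\to\infty}\E[G_k^{(n)}]
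    =\frac\theta k\,\frac{(n)_{k\downarrow}}{(n-1+\rho)_{k\downarrow}}
    \Big(1+\sum_{m=1}^\infty
    \frac{(k)_{m\uparrow}\,\gamma^m}{(n+\rho)_{m\uparrow}\,m!}\Big).
  \end{equation}
\end{theorem}

\begin{theorem}[Further first moments]
  \label{T2}
  We have
  \begin{align}
    \label{eq:A}
    \lim_{N\to\infty}\E[A^{(n)}]&=\frac\theta\rho
    \Big(1+\sum_{m=1}^\infty\frac{\gamma^m}{(1+\rho)_{m\uparrow}}\Big),\\
    \label{eq:D}
    \lim_{N\to\infty}\E[D^{(n)}]&=\frac\theta{1+\rho}
    \Big(1+\sum_{m=1}^\infty\frac{\gamma^m}{(2+\rho)_{m\uparrow}}\Big),\\
    \label{eq:G}
    \lim_{N\to\infty}\E[G^{(n)}]&=\theta\sum_{k=0}^{n-1}\frac1{k+\rho}
    +\theta\sum_{m=1}^\infty\frac{\gamma^m}m
    \Big(\frac1{(\rho)_{m\uparrow}}-\frac1{(n+\rho)_{m\uparrow}}\Big).
  \end{align}
\end{theorem}

\begin{theorem}[Variances for small transfer rates]
  \label{T3}
  The variances $\V[A^{(1)}]$ and $\V[D^{(2)}]$ converge as
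  $N\to\infty$ whenever $\gamma\leq\rho/4$. As $\gamma\to0$,
  \begin{align}
    \label{eq:VA}
    \lim_{N\to\infty}\V[A^{(1)}]&=\frac\theta\rho\Big(1+\frac\gamma{1+\rho}
    +\frac{\gamma^2}{(1+\rho)(2+\rho)}\\
    &\qquad\qquad+\frac{\theta\gamma^2}{(1+\rho)^2(3+2\rho)(2+7\rho+6\rho^2)}\Big)
    +\cO(\gamma^3),\notag\\
    \label{eq:VD}
    \lim_{N\to\infty}\V[D^{(2)}]&=\frac\theta{1+\rho}\Big(\frac12
    +\frac\theta{(1+\rho)(1+2\rho)}\\
    &\qquad\qquad+\frac\gamma{2(2+\rho)}+\theta\gamma\,r(\rho)\Big)
    +\cO(\gamma^2),\notag
  \end{align}
  where
  \[
  r(\rho):=\frac{2(12+110\rho+248\rho^2+209\rho^3+60\rho^4)}
  {(1+\rho)(2+\rho)(1+2\rho)^2(3+2\rho)(2+3\rho)(6+5\rho)}.
  \]
\end{theorem}

\begin{remark}[Speed of convergence]
  Apply $y-y^2/2\leq\log(1+y)\leq y$, valid for $y\geq0$,
  to~\eqref{eq:exact} and compare with~\eqref{eq:int} below. This shows
  that the ratio of $\E[G_k^{(n)}]$ to its limit lies between
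  $e^{-(n\gamma+\gamma^2/2)/N}$ and $e^{(k-1)\gamma/N}$.
\end{remark}

\section{Discussion: Relation to Earlier Work}
\label{S:disc}
The derivation of~\eqref{eq:T1} in \cite{BP2014}, like that for a
Wright--Fisher version in \cite{BP2011}, follows the diffusion theory
of frequency spectra under selection; see \cite{Wright1938} and
\cite{SawyerHartl1992}. It uses the weak convergence of one gene's
frequency to a diffusion, the Green function of that diffusion, and a
rule for letting new genes enter at a small frequency. The calculation
is short once these are granted. In the Moran model, however, genes
enter at frequency $1/N$ and at a rate of order $N$. Convergence of
equilibrium expectations on this route thus involves an exchange of
limits, which is not spelled out in \cite{BP2014}.
Formula~\eqref{eq:exact} makes all of these steps unnecessary.

Detailed balance itself is a classical tool for Moran models; see
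\cite{Ewens2004}, Chapter~3. \cite{BergKurland2002} and
\cite{NKK2005} describe the number of carriers of a single
transferable gene by a birth-death chain, with product formulas for
stationary laws or mean extinction times that are then approximated by
integrals. Closest in form to Proposition~\ref{p:one} is the work of
\cite{LemberWatkins2019}. For finitely many types with recurrent
mutation, they write the stationary law of a labeled population as a
P\'olya urn law times a product of fitnesses, and they take the large
population limit in its de Finetti integral without a diffusion. Our
proof of Theorem~\ref{T1} uses the same kind of representation for
expected gene counts. Here no normalizing constant has to be found,
since the rate of gene gain fixes it.

For the variances, \cite{BP2014} first prove, in five steps, that the
Ancestral Gene Transfer Graph describes the limit of the Moran
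model. They then obtain~\eqref{eq:VA} from seven coupled linear
equations for products of graph lengths, and~\eqref{eq:VD} from a
computer enumeration of more than 5000 graph shapes. Second moments
for $\gamma=0$ had been computed by \cite{BHP2010}. Our
recursion~\eqref{eq:rec} is related to those seven equations, and to
the two-locus sampling recursions of \cite{Golding1984} and
\cite{EthierGriffiths1990}. The saving comes from the choice of
unknowns. We count genes shared by \emph{all} members of a group and
center the counts before solving. Most unknowns are then
$\cO(\gamma)$, and the system becomes triangular order by order. Our
argument concerns moments only, and does not give the description of
the whole limiting distribution that the graph provides.

\section{The Balance Equations}
\label{S:balance}
We apply~\eqref{eq:balance} first to single genes and then to pairs of
genes. Recall the beta integral: for integers $s\geq1$ and real $b>0$,
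\begin{equation}
  \label{eq:beta}
  B(s,b):=\int_0^1x^{s-1}(1-x)^{b-1}dx=\frac{(s-1)!}{(b)_{s\uparrow}}.
\end{equation}

\begin{proposition}[Genes with a given carrier set]
  \label{p:one}
  If $|S|=s\geq1$, then
  \[
  \E[Z_S]=g_s:=\theta a^{s-1}B(s,N-s+\rho).
  \]
\end{proposition}

\begin{proof}
  Let $Q$ be the rate matrix of the chain~\eqref{eq:rates}, with the
  row and column of $\emptyset$ deleted. It is invertible because the
  chain is absorbed from every state. As $Z_S$ is a sum over genes,
  $\Omega$ acts on it gene by gene, and~\eqref{eq:balance} reads
  \[
  \tfrac\theta2 1_{\{|S|=1\}}+\sum_{R\neq\emptyset}\E[Z_R]\,Q(R,S)=0.
  \]
  It suffices to check that the numbers $g_{|R|}$ solve this
  system. By~\eqref{eq:beta},
  \[
  g_s\,\frac{sa}2=g_{s+1}\,\frac{N-s-1+\rho}2\quad(1\leq s<N),
  \qquad g_1\,\frac{N-1+\rho}2=\frac\theta2.
  \]
  By the first identity, the flows between any two non-empty sets
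  cancel. By the second, the flow from a singleton to $\emptyset$
  cancels gene gain.
\end{proof}

The rest of this section is needed only for Theorem~\ref{T3}. For
non-empty $I,J\subseteq[N]$, put
\[
Y_I:=\Big|\bigcap_{i\in I}\cG_i\Big|,\qquad P_{I,J}:=Y_IY_J-Y_{I\cup J}.
\]
Then $P_{I,J}$ counts the ordered pairs $(u,v)$ of distinct genes with
$I\subseteq S_u$ and $J\subseteq S_v$. By exchangeability,
$\mu^N_{|I|}:=\E[Y_I]$ depends only on $|I|$. Set
$\delta^N_k:=\mu^N_{k-1}-\mu^N_k$ for $k\geq2$, and
\begin{equation}
  \label{eq:c}
  c^N(I,J):=\E[P_{I,J}]-\mu^N_{|I|}\mu^N_{|J|}
  =\operatorname{Cov}[Y_I,Y_J]-\mu^N_{|I\cup J|}.
\end{equation}
This function is symmetric in its two arguments and invariant under
relabeling of the individuals.

Let $I^{ij}$ be the image of $I$ under the map that sends $j$ to $i$
and fixes all other labels. For a function $f$ of a set, define
\[
T^Nf(I):=\frac1N\sum_{i\in I}\sum_{j=1}^N
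\big(f((I\setminus\{i\})\cup\{j\})-f(I\cup\{j\})\big).
\]
For a function of two sets, $T^Nf(I,J)$ is the sum of the two
expressions obtained by applying this operator to the first and to the
second argument.

\begin{proposition}[Pairs of genes]
  \label{p:two}
  For non-empty $I,J\subseteq[N]$,
  \begin{multline}
    \label{eq:rec}
    \sum_{\substack{i,j\in I\cup J\\ i<j}}
    \big(c^N(I,J)-c^N(I^{ij},J^{ij})\big)+\frac\rho2(|I|+|J|)\,c^N(I,J)\\
    =\binom{|I\cap J|}2\delta^N_{|I|}\delta^N_{|J|}+\frac\gamma2\,T^Nc^N(I,J),
  \end{multline}
  where the first term on the right is absent if $|I\cap J|\leq1$.
\end{proposition}

\begin{proof}
  When $i$ replaces $j$, the count $Y_I$ becomes $Y_{I^{ij}}$. A
  transfer from $j$ to $i\in I$ raises $Y_I$ exactly if the gene is
  carried by all of $(I\setminus\{i\})\cup\{j\}$ but not by $i$. There
  are $Y_{(I\setminus\{i\})\cup\{j\}}-Y_{I\cup\{j\}}$ such genes. A
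  newly gained gene counts for $Y_I$ only if $I$ is a singleton. The
  same reasoning applies to each member of a pair of distinct genes,
  and only resampling can affect both members at once. Hence
  \begin{align*}
    \Omega Y_I&=\tfrac12\sum_{i\neq j}(Y_{I^{ij}}-Y_I)-\tfrac\rho2|I|\,Y_I
    +\tfrac\gamma2T^NY(I)+\tfrac\theta21_{\{|I|=1\}},\\
    \Omega P_{I,J}&=\tfrac12\sum_{i\neq j}(P_{I^{ij},J^{ij}}-P_{I,J})
    -\tfrac\rho2(|I|+|J|)P_{I,J}+\tfrac\gamma2T^NP(I,J)\\
    &\qquad+\tfrac\theta2\big(1_{\{|I|=1\}}Y_J+1_{\{|J|=1\}}Y_I\big).
  \end{align*}
  By~\eqref{eq:balance},
  \[
  \E[\Omega P_{I,J}]-\mu^N_{|J|}\E[\Omega Y_I]-\mu^N_{|I|}\E[\Omega Y_J]=0.
  \]
  In this combination the gain terms cancel. Loss contributes
  $-\frac\rho2(|I|+|J|)c^N(I,J)$, and transfer contributes
  $\frac\gamma2T^Nc^N(I,J)$. Resampling of the ordered pair $(i,j)$
  contributes one half of
  \[
  c^N(I^{ij},J^{ij})-c^N(I,J)
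  +\big(\mu^N_{|I^{ij}|}-\mu^N_{|I|}\big)\big(\mu^N_{|J^{ij}|}-\mu^N_{|J|}\big).
  \]
  By exchangeability, this is symmetric in $i,j$ and vanishes unless
  both lie in $I\cup J$. The product equals
  $\delta^N_{|I|}\delta^N_{|J|}$ if both lie in $I\cap J$, and is zero
  otherwise.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}
\label{S:proofs}

\subsection{Proof of Theorem~\ref{T1}}
\label{S:T1}
A gene counted by $G_k^{(n)}$ has $k$ carriers in the sample and some
number $j$ of carriers outside it. By Proposition~\ref{p:one},
\begin{align*}
  \E[G_k^{(n)}]&=\binom nk\sum_{j=0}^{N-n}\binom{N-n}j g_{k+j}\\
  &=\theta\binom nk\int_0^1(ax)^{k-1}(1-x)^{n-k+\rho-1}
  \sum_{j=0}^{N-n}\binom{N-n}j(ax)^j(1-x)^{N-n-j}\,dx.
\end{align*}
The inner sum is $(ax+1-x)^{N-n}=(1+\gamma x/N)^{N-n}$, which
proves~\eqref{eq:exact}. This factor is at most $e^\gamma$ and tends to
$e^{\gamma x}$, so by dominated convergence
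\begin{equation}
  \label{eq:int}
  \lim_{N\to\infty}\E[G_k^{(n)}]
  =\theta\binom nk\int_0^1e^{\gamma x}x^{k-1}(1-x)^{n-k+\rho-1}dx.
\end{equation}
Expanding the exponential gives~\eqref{eq:T1}, since
by~\eqref{eq:beta}
\[
\binom nkB(k+m,n-k+\rho)
=\frac1k\,\frac{(n)_{k\downarrow}}{(n-1+\rho)_{k\downarrow}}\,
\frac{(k)_{m\uparrow}}{(n+\rho)_{m\uparrow}}
\]
for all $m\geq0$. \qed

\subsection{Proof of Theorem~\ref{T2}}
Exchangeability gives $\E[A^{(n)}]=\E[G_1^{(1)}]$ and
$\E[D^{(n)}]=\frac12\E[G_1^{(2)}]$, so~\eqref{eq:A} and~\eqref{eq:D}
are special cases of~\eqref{eq:T1}. Summing~\eqref{eq:int} over $k$
gives
\[
\lim_{N\to\infty}\E[G^{(n)}]=\theta\sum_{m=0}^\infty\frac{\gamma^m}{m!}
\int_0^1x^{m-1}(1-x)^{\rho-1}\big(1-(1-x)^n\big)\,dx.
\]
For $m=0$ the integrand is $\sum_{k=0}^{n-1}(1-x)^{k+\rho-1}$, with
integral $\sum_{k=0}^{n-1}1/(k+\rho)$. For $m\geq1$ the integral is
$B(m,\rho)-B(m,n+\rho)$. Now~\eqref{eq:G} follows
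from~\eqref{eq:beta}. \qed

\subsection{Proof of Theorem~\ref{T3}}
Since $\mu_k^N=\E[G_k^{(k)}]$ and $\delta^N_k=\frac1k\E[G_{k-1}^{(k)}]$,
Theorem~\ref{T1} shows that these numbers have limits $\mu_k$ and
$\delta_k$. Here $\mu_1$ is the right side of~\eqref{eq:A}, and
\begin{equation}
  \label{eq:delta}
  \delta_2=\frac\theta{1+\rho}\Big(1+\frac\gamma{2+\rho}\Big)+\cO(\gamma^2),
  \qquad
  \delta_3=\frac\theta{(1+\rho)(2+\rho)}+\cO(\gamma).
\end{equation}
We first pass to the limit in~\eqref{eq:rec}. For a function $f$ of two
finite non-empty subsets of $\mathbb N$ that is invariant under
relabeling, choose any label $*\notin I\cup J$ and put
\begin{align*}
  Tf(I,J)&:=\sum_{i\in I}
  \big(f((I\setminus\{i\})\cup\{*\},J)-f(I\cup\{*\},J)\big)\\
  &\qquad+\sum_{i\in J}
  \big(f(I,(J\setminus\{i\})\cup\{*\})-f(I,J\cup\{*\})\big).
\end{align*}

\begin{lemma}[Large population limit]
  \label{l:limit}
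  Let $\gamma\leq\rho/4$. Then $c(I,J):=\lim_{N\to\infty}c^N(I,J)$
  exists for all finite non-empty $I,J\subseteq\mathbb N$,
  and~\eqref{eq:rec} holds with $c,\delta,T$ in place of
  $c^N,\delta^N,T^N$. Moreover, there is $K=K(\theta,\rho)$ such that
  \begin{equation}
    \label{eq:bounds}
    |c(I,J)|\leq K\ \text{ for all } I,J,\qquad
    |c(I,J)|\leq 2\gamma K/\rho\ \text{ if } |J|=1.
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{Step 1: A uniform bound.} Let $M:=\E[|\cG_1|^2]$, which is
  finite by Lemma~\ref{l:equi}. Since $Y_I\leq|\cG_i|$ for $i\in I$,
  the Cauchy--Schwarz inequality places both $\E[P_{I,J}]$ and
  $\mu^N_{|I|}\mu^N_{|J|}$ in $[0,M]$. Hence $|c^N|\leq M$. For
  $I=J=\{1\}$, equation~\eqref{eq:rec} then gives
  \[
  M-\mu_1^N-(\mu^N_1)^2=c^N(\{1\},\{1\})\leq2\gamma M/\rho\leq M/2.
  \]
  By~\eqref{eq:exact}, $\mu^N_1\leq\theta e^{\rho/4}/\rho$. Thus
  $|c^N|\leq M\leq K$ for a constant $K=K(\theta,\rho)$.

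  \smallskip\noindent
  \emph{Step 2: Convergence.} By Step~1 and a diagonal argument, every
  subsequence of $(c^N)$ has a pointwise convergent subsequence. In
  $T^Nc^N(I,J)$ all donors $j\notin I\cup J$ contribute equally, and the
  others contribute $\cO(1/N)$. So every limit point is bounded by $K$,
  is invariant under relabeling, and solves the limiting equation.

  Let $f$ be the difference of two limit points. It solves the same
  equation without the term $\delta_{|I|}\delta_{|J|}$. For $k\geq2$,
  let $b_k$ be the maximum of $|f(I,J)|$ over $|I|+|J|\leq k$; up to
  relabeling there are finitely many such pairs. Take a maximizing
  pair, and change the sign of $f$ if necessary so that
  $f(I,J)=b_k$. All differences $f(I,J)-f(I^{ij},J^{ij})$ are then
  non-negative, and therefore
  \begin{equation}
    \label{eq:max}
    \frac\rho2(|I|+|J|)\,b_k\leq\frac\gamma2\,Tf(I,J)
    \leq\gamma\,(|I|+|J|)\,b_{k+1}.
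  \end{equation}
  Thus $b_k\leq b_{k+1}/2$ for all $k$. As $b_k\leq2K$, this forces
  $f=0$, and $c^N$ converges.

  \smallskip\noindent
  \emph{Step 3: The case $|J|=1$.} The family of pairs with $|I|\leq k$
  and $|J|=1$ is preserved by $(I,J)\mapsto(I^{ij},J^{ij})$, and on it
  the term $\delta_{|I|}\delta_{|J|}$ is absent. At a pair maximizing
  $|c|$ in this family, the argument for~\eqref{eq:max} gives
  $\frac\rho2|c(I,J)|\leq\gamma K$.
\end{proof}

We abbreviate $c(\{1,2\},\{1\})$ to $c(12,1)$, and similarly for other
sets. We have $A^{(1)}=Y_{\{1\}}$ and
$D^{(2)}=\frac12(Y_{\{1\}}+Y_{\{2\}})-Y_{\{1,2\}}$. By~\eqref{eq:c} and
Lemma~\ref{l:limit}, both variances converge, with
\begin{align}
  \label{eq:VAc}
  \lim_{N\to\infty}\V[A^{(1)}]&=\mu_1+c(1,1),\\
  \label{eq:VDc}
  \lim_{N\to\infty}\V[D^{(2)}]&=\tfrac12\delta_2+c(12,12)-2c(12,1)
  +\tfrac12\big(c(1,1)+c(1,2)\big).
\end{align}
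The six instances of the limiting equation that we need are
\begin{align}
  \label{e1}
  \rho\,c(1,1)&=\gamma\big(c(1,2)-c(12,1)\big),\\
  \label{e2}
  (1+\rho)\,c(1,2)&=c(1,1)+\gamma\big(c(1,2)-c(12,3)\big),\\
  \label{e3}
  (1+\tfrac32\rho)\,c(12,1)&=c(1,1)-\tfrac\gamma2c(12,13)+\cO(\gamma^2),\\
  \label{e4}
  (1+2\rho)\,c(12,12)&=c(1,1)+\delta_2^2+2\gamma\big(c(12,13)-c(123,12)\big),\\
  \label{e5}
  (3+2\rho)\,c(12,13)&=c(12,12)+2c(12,1)+\cO(\gamma),\\
  \label{e6}
  (3+\tfrac52\rho)\,c(123,12)&=2c(12,12)+c(12,1)+\delta_2\delta_3+\cO(\gamma).
\end{align}
In~\eqref{e5} and~\eqref{e6}, the error is the whole transfer term,
estimated by the first bound in~\eqref{eq:bounds}. In~\eqref{e3} we
used that
\[
Tc(12,1)=c(23,1)+c(13,1)-2c(123,1)+c(12,3)-c(12,13),
\]
where all terms but the last are $\cO(\gamma)$ by the second bound.

We solve these equations one at a time. By the second bound
in~\eqref{eq:bounds}, $c(1,2)$, $c(12,1)$ and $c(12,3)$ are
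$\cO(\gamma)$. Hence~\eqref{e1} and~\eqref{e2} show that $c(1,1)$ and
$c(1,2)$ are $\cO(\gamma^2)$. Next, \eqref{e4}, \eqref{e5}
and~\eqref{e6} give in turn, using~\eqref{eq:delta},
\begin{align*}
  c(12,12)&=v+\cO(\gamma),& v&:=\frac{\theta^2}{(1+\rho)^2(1+2\rho)},\\
  c(12,13)&=w+\cO(\gamma),& w&:=\frac v{3+2\rho},\\
  c(123,12)&=z+\cO(\gamma),&
  z&:=\frac{2v}{6+5\rho}\Big(2+\frac{1+2\rho}{2+\rho}\Big)
  =\frac{2(5+4\rho)\,v}{(2+\rho)(6+5\rho)}.
\end{align*}
Inserting these values into~\eqref{e3}, \eqref{e1} and~\eqref{e4}, in
this order, yields
\begin{align*}
  c(12,1)&=-\frac{\gamma w}{2+3\rho}+\cO(\gamma^2),\\
  c(1,1)&=\frac{\gamma^2w}{\rho(2+3\rho)}+\cO(\gamma^3),\\
  c(12,12)&=v+2\gamma\Big(\frac v{2+\rho}+\frac{w-z}{1+2\rho}\Big)+\cO(\gamma^2).
\end{align*}
Since $(1+2\rho)(2+3\rho)=2+7\rho+6\rho^2$, the value of $c(1,1)$,
together with~\eqref{eq:VAc} and~\eqref{eq:A}, proves~\eqref{eq:VA}.

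Finally, the right side of~\eqref{eq:VDc} equals
$\frac12\delta_2+v+\kappa\gamma+\cO(\gamma^2)$, where
\begin{align*}
  \kappa&=2\Big(\frac v{2+\rho}-\frac z{1+2\rho}\Big)
  +2w\Big(\frac1{1+2\rho}+\frac1{2+3\rho}\Big)\\
  &=\frac{2v}{1+2\rho}\Big(\frac{10\rho^2+9\rho-4}{(2+\rho)(6+5\rho)}
  +\frac{3+5\rho}{(3+2\rho)(2+3\rho)}\Big).
\end{align*}
Over the common denominator, the last bracket has numerator
\begin{multline*}
  (10\rho^2+9\rho-4)(6+13\rho+6\rho^2)+(3+5\rho)(12+16\rho+5\rho^2)\\
  =12+110\rho+248\rho^2+209\rho^3+60\rho^4.
\end{multline*}
Thus $\kappa=\theta^2r(\rho)/(1+\rho)$, and~\eqref{eq:VD} follows
from~\eqref{eq:delta}. \qed

\end{document}
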